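\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\renewcommand{\thepart}{\Roman{part}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Af}{\mathbb{A}^1}
\newcommand{\Pu}{\mathbb{P}^1}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\phip}{{}^p\!\phi}
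\newcommand{\isom}{\xrightarrow{\ \sim\ }}

\begin{document}

\title[The Brieskorn lattice of a tame function]{The Brieskorn lattice of a tame function as a step of a Hodge filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sabbah's theorem describing the limit mixed Hodge structure at infinity of a cohomologically tame function in terms of its Brieskorn lattice, and of the resulting solution of the Birkhoff problem. The Hodge filtration is computed by applying M.~Saito's strictness theorem twice. No duality for the lattice, microlocalization or twistor $\cD$-module is needed.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Let $f:U\to\Af$ be a regular function on a smooth affine complex variety of dimension $n+1$, and assume that it is cohomologically tame (see \S\ref{secGM}). Its behaviour at infinity is recorded by two objects. The first is the limit, for $t\to\infty$, of the mixed Hodge structure on $H^{n+1}(U,f^{-1}(t))$, as defined in \cite{SZ,Sai90}. The second is the module $G$ of top degree forms $\omega e^{-\tau f}$ modulo exact ones, with coefficients in $\CC[\tau,\tau^{-1}]$, together with the Brieskorn lattice $G_0$ spanned over $\CC[\tau^{-1}]$ by the forms which do not depend on $\tau$.

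The nearby cycles of $G$ at $\tau=0$ can be identified with the limit above. The main theorem of C.~Sabbah's paper \cite[th.~13.1]{Sab} says that the Hodge filtration is then induced by the lattices $G_p=\tau^pG_0$, and that the weight filtration is a shifted monodromy filtration. It follows that $G_0$ has a Birkhoff normal form whose residue gives the spectrum of $f$ at infinity.

The proof in \cite{Sab} is modelled on the case of an isolated singularity \cite{Var,SS}: one filtration is shown to contain the other, and equality is forced by the symmetry of the spectrum. This requires the analysis of the partial Fourier transform made in \cite{Sab97}, a finiteness theorem obtained with relative $\cD$-modules, and the self-duality of $G_0$, which is reduced to the local theory by microlocalization.

A second route has appeared since. In \cite[\S4.c]{Sab08}, $G_0$ is identified with the lattice attached to the Hodge filtration of the Gauss-Manin system. For such lattices a filtered stationary phase formula is available, and it is deduced from the theory of twistor $\cD$-modules (\cite[prop.~4.1]{Sab06}, \cite[lemma~5.20]{Sab10}, \cite[(7)]{SY}). The recent version of Y.~Qin and D.~Zhang \cite[\S3]{QZ}, which includes the eigenvalue $1$, relies on the same results.

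The proof given here has the same two stages as this second route, but each of them becomes a short direct argument. We do not perform the Fourier transform. We keep $G$ on the $t$-line, where it underlies a mixed Hodge module on which $\partial_t=\tau$ is bijective.

First, strictness on a compactification of $U$ shows that $\gr^F_pG$ maps onto the Jacobian quotient $G_p/G_{p-1}$ for large $p$. Tameness says that these spaces have the same dimension. Hence \emph{$G_p$ is equal to the step $F_pG$ of the Hodge filtration} for large $p$.

Second, $G$ has no de~Rham cohomology, so that strictness on $\Pu$ makes each step of its logarithmic de~Rham complex acyclic. An induction on $p$ shows that the Hodge sheaves have no $H^1$. Every element of the limit Hodge filtration is therefore the leading term at $t=\infty$ of a global section, and this is the stationary phase formula.

These two arguments are the contribution of this note; the other ingredients have known sources. The module $G$ is an exponential mixed Hodge structure in the sense of \cite{KS}, and the perverse sheaf which defines it occurs in \cite[\S3]{NS}. The passage from a good filtration to a lattice is that of \cite[\S1.d]{Sab08}. Deducing a vanishing theorem from the degeneration of a Hodge spectral sequence is a classical idea \cite{EV}, and critical points are separated from the boundary, in a microlocal setting, in \cite[\S11]{Sab}. For the weights we compare $f_!$ with $f_*$, as in \cite{Sab}; see also \cite{DS} for other proofs in the case of polynomials. The construction of good bases is due to M.~Saito \cite{Sai89}.

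\medskip
Part I concerns modules in one variable. The general results that we quote are collected in \S\ref{secrecall}. Part II treats tame functions; Sabbah's theorem is theorem \ref{thmmain}, and the symmetry and positivity of the spectrum now come as corollaries. The other topics of \cite{Sab} (the residue pairing and bases adapted to it, the Newton filtration, the Mellin transform) are neither used nor reproved.

\part{Hodge modules without cohomology on the affine line}

\section{Recollections on mixed Hodge modules}\label{secrecall}

Varieties and $\cD$-modules are algebraic. The same letter denotes a mixed Hodge module, the underlying left $\cD$-module and, on an affine variety, its global sections. The Hodge filtration is increasing, with $F_p=F^{-p}$ for a variation of mixed Hodge structure. The Tate twist $Q(k)$ satisfies $F_p(Q(k))=F_{p-k}Q$, and its weights are those of $Q$ lowered by $2k$.

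We use the formalism of \cite[\S4]{Sai90}. Morphisms are strict for $F$ and $W$. Direct images are compatible with those of $\cD$-modules and of constructible complexes; $g_!$ does not raise weights and $g_*$ does not lower them. A pure module is isomorphic to a twist of its dual.

\begin{theorem}[Strictness, {\cite[th.~2.14]{Sai90}}]\label{thmstrict}
Let $X$ be smooth projective, $S$ smooth affine, and $Q$ a mixed Hodge module on $X\times S$. Filter the relative de~Rham complex $\cC$ of $Q$ by $F_p\cC^k=\Omega^k_{X\times S/S}\otimes F_{p+k}Q$. Then, for all $k$ and $p$, the map
\[
\bH^k(X\times S,F_p\cC)\longrightarrow\bH^k(X\times S,\cC)=\cH^{k-\dim X}\mathrm{pr}_{S*}Q
\]
is injective, and its image is the step $F_p$ of the Hodge filtration.
\end{theorem}

\subsection*{Vanishing cycles}
Let now $Q$ be a mixed Hodge module on $\Af$, with coordinate $t$. It is regular, at infinity too, and $H^\bullet(\Af,Q)$ is computed by $\partial_t:Q\to Q$, placed in degrees $-1$ and $0$. Put $\phi Q=\bigoplus_{c\in\CC}\phip_{t-c}Q$. The functor $\phi$ is exact, and $\phi Q=0$ if and only if $Q\simeq\CC[t]^r$ as a $\cD$-module; we then call $Q$ \emph{constant}. The dimension of $\phi Q$ is the total multiplicity of the vertical components of the characteristic cycle of $Q$ (see \cite[chap.~IV]{Mal}), so that
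\begin{equation}\label{eqmult}
\dim\gr^F_pQ=\dim\phi Q\quad\text{for }p\gg0,\qquad\chi(\Af,Q)=\dim\phi Q-\operatorname{rk}Q,
\end{equation}
where $\operatorname{rk}Q$ is the generic rank.

\subsection*{The limit at infinity}
Let $\kappa:\Af\hookrightarrow\Pu$ be the inclusion and $z=1/t$. Let $\cV_\beta\subset\kappa_*Q$ $(\beta\in\QQ)$ be the subsheaf which is equal to $Q$ on $\Af$ and, near $\infty$, to the Deligne lattice for which the eigenvalues of $\partial_tt=1-z\partial_z$ on $\cV_\beta/z\cV_\beta$ lie in $]\beta-1,\beta]$. This filtration is increasing, exhaustive and discrete. We have $t\cV_\beta\subset\cV_{\beta+1}$ and $\partial_t\cV_\beta\subset\cV_{\beta-1}$, and
\[
N=\beta-\partial_tt
\]
is nilpotent on the finite dimensional space $\psi_\beta Q=\cV_\beta/\cV_{<\beta}$. The sheaves $F_p\cV_\beta=\cV_\beta\cap\kappa_*F_pQ$ are coherent, and zero for $p\ll0$. The following facts are standard.

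\smallskip
(a) (\cite[\S3.2]{Sai88}, \cite[2.8, 3.11]{Sai90}.) The Hodge filtration of $\kappa_*Q$ induces $F_\bullet\cV_\beta$ for $\beta\leq2$, and $\partial_z:F_p\gr^\cV_\beta\kappa_*Q\to F_{p+1}\gr^\cV_{\beta+1}\kappa_*Q$ is bijective for $\beta>1$. As $\cV_2\,dz=\cV_0\,dt$ near $\infty$, the step $F_p$ of the de~Rham complex of $\kappa_*Q$ is thus quasi-isomorphic to the logarithmic complex
\begin{equation}\label{eqlog}
F_p\cV_1\xrightarrow{\ \partial_t\ }F_{p+1}\cV_0.
\end{equation}

(b) (\cite[\S5.1]{Sai88}, \cite[\S2]{Sai90}.) The space $\psi Q=\bigoplus_{\alpha\in]0,1]}\psi_\alpha Q=\psi_{\neq1}Q\oplus\psi_1Q$, filtered by the images of the $F_p\cV_\alpha$, underlies the limit mixed Hodge structure of $Q$ at infinity. The functor $\psi$ is exact. The semisimple part of the monodromy is an automorphism of $\psi Q$ whose eigenspaces are the $\psi_\alpha Q$, with $\psi_1Q$ the invariant part. Up to a constant factor, $N$ is a morphism $\psi Q\to\psi Q(-1)$. If $Q$ is pure of weight $w$, then $W_\bullet\psi Q$ is the monodromy filtration centered at $w-1$, which means that $N^k:\gr^W_{w-1+k}\to\gr^W_{w-1-k}$ is bijective for all $k\geq0$.

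(c) (\cite[2.24]{Sai90}.) The cone of $\bR\Gamma_c(\Af,Q)\to\bR\Gamma(\Af,Q)$ is that of $N:\psi_1Q\to\psi_1Q(-1)$. If $H^\bullet(\Af,Q)=0$, the kernel and the cokernel of this morphism are therefore $H^0_c(\Af,Q)$ and $H^1_c(\Af,Q)$, as mixed Hodge structures.

\section{From $t=\infty$ to $\tau=0$}\label{secphase}

In this section and the next one, $G$ is a mixed Hodge module on $\Af$ on which $\partial_t$ is bijective, that is, $H^\bullet(\Af,G)=0$. Putting $\tau=\partial_t$ and $\partial_\tau=-t$ makes $G$ a $\CC[\tau,\tau^{-1}]\langle\partial_\tau\rangle$-module.

Let $E_\beta=H^0(\Pu,\cV_\beta)\subset G$ be the space of elements of order $\leq\beta$ at infinity. These spaces exhaust $G$, and taking the leading term at infinity embeds $E_\beta/E_{<\beta}$ in $\psi_\beta G$. The space $F_pE_\beta=F_pG\cap E_\beta=H^0(\Pu,F_p\cV_\beta)$ is finite dimensional.

\begin{lemma}\label{lemkey}
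For every $p\in\ZZ$,
\begin{enumerate}
\item the map $\tau:F_pE_1\to F_{p+1}E_0$ is bijective;
\item $H^1(\Pu,F_p\cV_\beta)=0$ for all $\beta\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By theorem \ref{thmstrict}, with $X=\Pu$ and $S$ a point, the hypercohomology of \eqref{eqlog} injects into that of the de~Rham complex of $\kappa_*G$, which is zero. Hence
\[
\partial_t:H^i(\Pu,F_p\cV_1)\isom H^i(\Pu,F_{p+1}\cV_0)\qquad(i=0,1).
\]
The case $i=0$ is (1). We prove (2) by induction on $p$, the sheaves being zero for $p\ll0$. If (2) holds for $p$, the case $i=1$ gives $H^1(\Pu,F_{p+1}\cV_0)=0$. For $\beta\geq0$ the quotient $F_{p+1}\cV_\beta/F_{p+1}\cV_0$ is supported at $\infty$, so (2) holds for $p+1$.
\end{proof}

Recall that a $\CC[\tau,\tau^{-1}]\langle\partial_\tau\rangle$-module has at most one increasing, exhaustive, discrete filtration $(V_\beta)_{\beta\in\QQ}$ by finitely generated $\CC[\tau]$-modules stable under $\tau\partial_\tau$, such that $\tau V_\beta=V_{\beta-1}$ and $N=\tau\partial_\tau+\beta$ is nilpotent on $\gr^V_\beta$. This is the Malgrange-Kashiwara filtration at $\tau=0$. When it exists, the module is free of rank $\dim V_1/V_0$ over $\CC[\tau,\tau^{-1}]$ and regular at $\tau=0$. Since $\tau\partial_\tau=-\partial_tt$, the two operators called $N$ are given by the same formula.

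As $\tau F_pG\subset F_{p+1}G$, we may define an increasing filtration of $G$ by
\[
L_p=\bigcup_{k\geq0}\tau^{-k}F_{p+k}G.
\]

\begin{proposition}\label{propphase}\mbox{}
\begin{enumerate}
\item The Malgrange-Kashiwara filtration of $G$ at $\tau=0$ exists, and $V_\beta G=E_\beta$ for $\beta\geq0$.
\item For $\alpha\in{}]0,1]$, the leading term at $t=\infty$ defines an isomorphism $\gr^V_\alpha G\isom\psi_\alpha G$. It commutes with $N$ and sends the filtration induced by $L_\bullet$ onto the Hodge filtration $F_\bullet\psi_\alpha G$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We first check that $\tau E_{\beta+1}=E_\beta$ for $\beta\geq0$. One inclusion is clear. Let $g\in E_\beta$, and suppose that $h=\tau^{-1}g$ has exact order $\gamma>\beta+1$. Then $t\partial_th=tg\in E_{\beta+1}$, so $t\partial_t$ kills the nonzero class of $h$ in $\psi_\gamma G$. This is impossible, because its only eigenvalue on this space is $\gamma-1>0$.

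We can therefore put $V_\beta G=\tau^kE_{\beta+k}$, for any $k\in\NN$ such that $\beta+k\geq0$. All the required properties are immediate except finite generation, which it is enough to prove for $E_1$. As $E_1/E_0$ is finite dimensional, there is a $p$ with $E_1=F_pE_1+E_0$. For $q\geq p$, lemma \ref{lemkey}(1) gives
\[
F_{q+1}E_1=F_pE_1+F_{q+1}E_0=F_pE_1+\tau F_qE_1.
\]
So the finite dimensional space $F_pE_1$ generates $E_1$ over $\CC[\tau]$.

(2) If $g\in E_1$ and $\tau g\in F_{p+1}G$, then $\tau g\in F_{p+1}E_0$, so $g\in F_pG$ by lemma \ref{lemkey}(1) and the injectivity of $\tau$. As $E_1$ is stable under $\tau$, we can iterate, and we get $L_p\cap E_1=F_pE_1$. Hence $L_p\cap V_\alpha G=H^0(\Pu,F_p\cV_\alpha)$. This space maps onto $F_p\psi_\alpha G$, since $H^1(\Pu,F_p\cV_{<\alpha})=0$ by lemma \ref{lemkey}(2). Taking $p$ large shows that the injective map $\gr^V_\alpha G\to\psi_\alpha G$ is onto.
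\end{proof}

\section{The weight filtration at infinity}\label{secweight}

\begin{proposition}\label{propweight}
Assume moreover that, for some $w\in\ZZ$, the modules $\gr^W_kG$ with $k\neq w$ are constant. Then the weight filtration of $\psi G$ is the monodromy filtration, centered at $w-1$ on $\psi_{\neq1}G$ and at $w$ on $\psi_1G$.
\end{proposition}

\begin{proof}
The module $W_{w-1}G$ is constant and $\partial_t$ is injective on it, so it is zero. Thus $P=W_wG$ is pure of weight $w$, and $R=G/P$ is constant, of some rank $r$, with weights $>w$. We have $\psi_{\neq1}G=\psi_{\neq1}P$, and the first assertion follows from (b).

Let $0\to A'\to A\to A''\to0$ be the image under $\psi_1$ of the sequence $0\to P\to G\to R\to0$. The space $A''$ has dimension $r$ and is killed by $N$. Its weights are $\geq w$, by (b) applied to each $\gr^W_kR$. In particular $NA\subset A'$, and $\gr^W_kA'=\gr^W_kA$ for $k<w$.

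We compute the kernel and the cokernel of $N$ on $A$ by (c). Since $H^0_c(\Af,R)=0$, the kernel $H^0_c(\Af,G)$ is a quotient of $H^0_c(\Af,P)$, so it has weights $\leq w$. The space $H^1_c(\Af,P)$ is zero, being dual to $H^{-1}(\Af,P)=\Ker(\partial_t|_P)$. So the cokernel $H^1_c(\Af,G)=H^1_c(\Af,R)$ has dimension $r$, and $NA=A'$.

The morphism $N:A\to A'(-1)$ is thus onto, and bijective on $\gr^W_k$ for $k>w$. For $k\geq1$, the map induced by $N^k$ is then the composite of the bijections
\[
\gr^W_{w+k}A\xrightarrow{\ N\ }\gr^W_{w+k-2}A'\xrightarrow{\ N^{k-1}\ }\gr^W_{w-k}A'=\gr^W_{w-k}A,
\]
the second of which is given by (b) for $P$.
\end{proof}

\section{Good bases}\label{secgood}

This section, a form of the argument of \cite[\S3]{Sai89}, serves only for the application to the Birkhoff problem. Put $\theta=\tau^{-1}$, so that $t=-\partial_\tau=\theta^2\partial_\theta$. Let $G$ be a $\CC[\tau,\tau^{-1}]\langle\partial_\tau\rangle$-module having a Malgrange-Kashiwara filtration, let $G_0$ be a $\CC[\theta]$-submodule stable under $t$, and put $G_p=\tau^pG_0$. The \emph{spectrum} of $(G,G_0)$ consists of the numbers $\beta$, counted with multiplicity $\nu_\beta=\dim\gr^G_0\gr^V_\beta G$.

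\begin{proposition}\label{propgood}
Assume that for each $\alpha\in{}]0,1]$ there is a decomposition $\gr^V_\alpha G=\bigoplus_{p\in\ZZ}I_{\alpha,p}$ with $G_p\gr^V_\alpha G=\bigoplus_{q\leq p}I_{\alpha,q}$ and $NI_{\alpha,p}\subset I_{\alpha,p+1}$. Then $G_0$ is free over $\CC[\theta]$, it generates $G$ over $\CC[\theta,\theta^{-1}]$, and it has a basis in which the matrix of $t$ is $A_0+\theta A_1$, where $A_0$ and $A_1$ are constant and $A_1$ is diagonal with the spectrum as its entries.
\end{proposition}

\begin{proof}
The formula $I_{\alpha-k,p+k}=\tau^kI_{\alpha,p}$ $(k\in\ZZ)$ extends the decompositions, with the same properties, to every $\gr^V_\beta G$. The generalized eigenspaces of $\tau\partial_\tau$ split the filtration of each $V_\gamma G/V_\beta G$. So the completion $\widetilde G=\varprojlim G/V_\beta G$, which contains $G$, is the space of series $\sum_{\beta\leq\gamma}g_\beta$ with $g_\beta\in\gr^V_\beta G$ and $\gamma$ arbitrary, and $\tau$ and $\tau\partial_\tau$ act termwise.

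Let $\Lambda\subset\widetilde G$ be defined by the conditions $g_\beta\in\bigoplus_{p\geq0}I_{\beta,p}$, which are empty for $\beta\ll0$. It is stable under $\tau$ and $\tau\partial_\tau$, and we have $\widetilde G=\bigcup_k\theta^k\Lambda$ and $\Lambda/\tau\Lambda=\bigoplus_\beta I_{\beta,0}$. We claim that
\[
\widetilde G=G_{-1}\oplus\Lambda.
\]
Indeed, the leading terms of order $\beta$ of the elements of $G_{-1}$ and of $\Lambda$ form supplementary subspaces of $\gr^V_\beta G$. So the intersection is zero. Moreover the order of any series can be lowered modulo $G_{-1}+\Lambda$, and after finitely many steps the remainder lies in $\Lambda$.

Multiplying by $\tau$ gives $\widetilde G=G_0\oplus\tau\Lambda$. Hence $\Lambda=B\oplus\tau\Lambda$ with $B=G_0\cap\Lambda$, and by iteration $\widetilde G=\bigl(\bigoplus_{k\geq0}\theta^kB\bigr)\oplus\tau\Lambda$. Comparing these two decompositions of $\widetilde G$ gives $G_0=\CC[\theta]\otimes_\CC B$. As $\dim B=\sum_\beta\nu_\beta$ is the rank of $G$ and the $G_p$ induce an exhaustive filtration on each $\gr^V_\beta G$, any $g\in G$ is congruent, modulo $\bigcup_pG_p$, to an element of $G\cap\Lambda$. The $\CC[\tau]$-module $G\cap\Lambda$ is a lattice at $\tau=0$ generated there by $B$, so $G/\bigcup_pG_p$ is a torsion $\CC[\tau,\tau^{-1}]$-module of finite type. It carries a connection, hence it is zero.

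Finally, let $b\in B\simeq\Lambda/\tau\Lambda$ correspond to an element of $I_{\beta,0}$. Since $NI_{\beta,0}\subset I_{\beta,1}$, we have $(\tau\partial_\tau+\beta)b\in\tau\Lambda$. Therefore
\[
tb-\beta\theta b=-\theta(\tau\partial_\tau+\beta)b\in G_0\cap\Lambda=B,
\]
and a basis of $B$ made of such elements has the required form.
\end{proof}

\part{The Brieskorn lattice of a tame function}

\section{The Gauss-Manin system as a mixed Hodge module}\label{secGM}

Let $U$ be smooth, connected and affine, of dimension $n+1$. Following \cite[\S8]{Sab}, a function $f:U\to\Af$ is called \emph{cohomologically tame} if it can be written $f=\bar f\circ j$, with $j:U\hookrightarrow\bar U$ an open immersion in a quasi-projective variety and $\bar f$ proper, in such a way that the support of each complex $\phi_{\bar f-c}\bR j_*\QQ_U$ $(c\in\CC)$ is a finite subset of $U$. We assume this from now on.

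The critical points of $f$ are then isolated: at a general point of a component of the critical locus, the Milnor fibre has the cohomology of that of an isolated singularity in a transversal slice, so vanishing cycles occur there. Write $\Omega^k$ for $\Omega^k(U)$. The Koszul complex $(\Omega^\bullet,df\wedge)$ is exact except in degree $n+1$, where its cohomology $\Omega_f=\Omega^{n+1}/df\wedge\Omega^n$ has dimension $\mu$, the sum of the Milnor numbers. Put $d_f=d-\tau\,df\wedge$ and
\[
G=\Omega^{n+1}[\tau,\tau^{-1}]\big/d_f\,\Omega^n[\tau,\tau^{-1}],
\]
with $\partial_t=\tau$ and $t[\omega\tau^i]=[f\omega\tau^i-i\omega\tau^{i-1}]$. Let $G_p\subset G$ be the image of the forms of degree $\leq p$ in $\tau$. Then $G_0$ is the \emph{Brieskorn lattice}; it is stable under $t$ and $\theta$, and $G_p=\tau^pG_0$.

\begin{lemma}\label{lemjac}
The map $\omega\mapsto[\omega\tau^p]$ induces an isomorphism $\Omega_f\isom G_p/G_{p-1}$.
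\end{lemma}

\begin{proof}
We may take $p=0$. The map is well defined, as $[df\wedge\eta]=\theta[d\eta]$, and it is onto. Suppose that $\omega\equiv d_f\eta$ modulo $\theta\Omega^{n+1}[\theta]$, with $\eta=\sum_{i\leq m}\eta_i\tau^i$. If $m\geq0$, then $df\wedge\eta_m=0$, so $\eta_m=df\wedge\xi$, and adding $d_f(\xi\tau^{m-1})$ to $\eta$ lowers $m$. Once $m\leq-1$, we get $\omega=-df\wedge\eta_{-1}$.
\end{proof}

\subsection*{The Hodge module structure on $G$}
Let $Y=U\times\Af$, let $\pi:Y\to\Af$ be the projection, $Z\subset Y$ the graph of $f$, and $\ell:Y-Z\hookrightarrow Y$ the inclusion. The mixed Hodge module $K=\ell_!\QQ^H_{Y-Z}[n+2]$ sits in an exact sequence
\begin{equation}\label{eqK}
0\longrightarrow K'=\QQ^H_Z[n+1]\longrightarrow K\longrightarrow K''=\QQ^H_Y[n+2]\longrightarrow0.
\end{equation}
In the coordinate $s=t-f$, its $\cD$-module is the external product of $\cO_U$ with $\CC[s]\langle\partial_s\rangle/(s\partial_s)$. The latter has the basis $s^k$ $(k\geq0)$, $\partial_s^k$ $(k\geq1)$, on which one sees that $\partial_s=\tau$ is bijective. If $\delta$ denotes the class of $\partial_s$, we thus have
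\[
K=\bigoplus_{i\in\ZZ}\cO(U)\tau^i\delta,\qquad K'=\bigoplus_{i\geq0}\cO(U)\tau^i\delta,
\]
and $\tau^{-1}\delta$ maps to $1\in K''=\cO(Y)$. The Hodge filtration is given by $F_qK=0$ for $q<0$ and
\begin{equation}\label{eqFK}
F_qK=\bigoplus_{i<q}\cO(U)\tau^i\delta\qquad(q\geq0).
\end{equation}
Indeed, $F_qK'=\bigoplus_{0\leq i<q}\cO(U)\tau^i\delta$, and the filtration of $K''$ jumps at $0$ only. By the strictness of \eqref{eqK}, $F_qK=F_0K+F_qK'$ for $q\geq0$, and $F_0K$ is generated over $\cO(Y)$ by an element $\tau^{-1}\delta+u$ with $u\in K'$. Applying $\tau$ gives $\delta+\tau u\in F_1K'=\cO(U)\delta$, so $u=0$.

The de~Rham complex of $K$ relative to $\pi$ is $(\Omega^\bullet[\tau,\tau^{-1}],d_f)$. Hence $G$ underlies the mixed Hodge module $\cH^0\pi_*K(n)$, which we also denote by $G$, and $\partial_t$ is bijective on it. By generic base change, its restriction to a dense open set is the variation $H^{n+1}(U,f^{-1}(t);\QQ)(n)$. In other words
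\[
\psi G=H_\infty(n),
\]
where $H_\infty$ is the limit mixed Hodge structure of $H^{n+1}(U,f^{-1}(t);\QQ)$ for $t\to\infty$.

\begin{lemma}\label{lemtame}
We have $\dim\phi G=\mu$, and $\gr^W_kG$ is constant for $k\neq1-n$.
\end{lemma}

\begin{proof}
Put $M_!=\cH^0f_!\QQ^H_U[n+1]$ and $M=\cH^0f_*\QQ^H_U[n+1]$. The cohomology modules of $\pi_*K''$ are constant, so \eqref{eqK} gives a morphism $M(n)\to G$ with constant kernel and cokernel. It is then enough to show that $\dim\phi M=\mu$ and that $\gr^W_kM$ is constant for $k\neq n+1$.

As $\bar f$ is proper, the part of $\phi M_!$ (resp.\ $\phi M$) at $c$ is the hypercohomology in degree $0$ of $\phip_{\bar f-c}$ applied to $j_!\QQ_U[n+1]$ (resp.\ $\bR j_*\QQ_U[n+1]$). The supports of these complexes consist of finitely many points of $U$ and of a closed subset of $\bar U-U$. The points of $U$ contribute the same direct summand to $\phi M_!$ and to $\phi M$, of total dimension $\mu$. By tameness this summand is all of $\phi M$. Thus $\dim\phi M=\mu$, and the cokernel of $M_!\to M$ is constant. Since $M_!$ has weights $\leq n+1$, the module $M/W_{n+1}M$ is a quotient of this cokernel. Since $M$ has weights $\geq n+1$, we also have $W_nM=0$.
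\end{proof}

\section{The Hodge filtration and the lattices $G_p$}\label{seclattice}

\begin{proposition}\label{proplattice}
We have $F_pG=G_p$ for $p\gg0$. Consequently $L_p=G_p$ for all $p$.
\end{proposition}

\begin{proof}
Let $X$ be any smooth projective compactification of $U$, and let $\iota:Y\hookrightarrow X\times\Af$ be the inclusion, which is affine. Let $\cC$ be the relative de~Rham complex of $\iota_*K(n)$. Restriction to $Y$ identifies $\bH^{n+1}(X\times\Af,\cC)$ with $G$, and theorem \ref{thmstrict} gives
\[
F_pG=\bH^{n+1}(X\times\Af,F_p\cC),\qquad\gr^F_pG=\bH^{n+1}(X\times\Af,\gr^F_p\cC).
\]
We only need to know $F_p\cC$ on $Y$. Let $p\geq n+1$. By \eqref{eqFK}, the sections of $F_p\cC^k$ on $Y$ are the $k$-forms of degree $\leq p+k-n-1$ in $\tau$. It follows that $F_pG\subset G_p$, and that $\gr^F_p\cC|_Y$ is the Koszul complex $(\Omega_U^\bullet,-df\wedge)$ placed on $Z\simeq U$. By lemma \ref{lemjac}, the induced map $\gr^F_pG\to G_p/G_{p-1}$ is the restriction map
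\[
\rho_p:\bH^{n+1}(X\times\Af,\gr^F_p\cC)\longrightarrow\bH^{n+1}(Y,\gr^F_p\cC)=\Omega_f.
\]

The cohomology sheaves of $\gr^F_p\cC$ are supported on the union of two disjoint closed sets: the finite subset of $Y$ given by the critical points of $f$, and $(X-U)\times\Af$. The hypercohomology is the direct sum of their contributions, and $\rho_p$ is the projection on the first one. So $\rho_p$ is onto. For $p\gg0$, say $p\geq p_0$, its source has dimension $\mu$ by \eqref{eqmult} and lemma \ref{lemtame}. So $\rho_p$ is bijective for $p\geq p_0$.

Let $p\geq p_0$ and $g\in G_p$. We have $g\in F_qG$ for some $q$. If $q>p$, then $\rho_q$ kills the class of $g$, so $g\in F_{q-1}G$. By descending induction, $g\in F_pG$. The last assertion follows, as $\tau^{-k}F_{p+k}G=\tau^{-k}G_{p+k}=G_p$ for $k\gg0$.
\end{proof}

\section{Sabbah's theorem and its consequences}\label{secmain}

Put $\psi_\tau G=\bigoplus_{\alpha\in[0,1[}\gr^V_\alpha G$. Proposition \ref{propphase} identifies $\gr^V_\alpha G$ with $\psi_\alpha G$ for $\alpha\in{}]0,1]$. Composing, for $\alpha=0$, with $\theta:\gr^V_0G\isom\gr^V_1G$, we get an isomorphism
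\begin{equation}\label{eqiso}
\psi_\tau G\isom\psi_{\neq1}G\oplus\psi_1G(1)=H_{\infty,\neq1}(n)\oplus H_{\infty,1}(n+1)
\end{equation}
of complex vector spaces which commutes with $N$. It endows $\psi_\tau G$ with the limit mixed Hodge structure, twisted as indicated.

\begin{theorem}[Sabbah]\label{thmmain}
Let $f:U\to\Af$ be cohomologically tame.
\begin{enumerate}
\item The weights on $\psi_\tau G$ are given by the monodromy filtration of $N$, with center $-n$ on $\bigoplus_{\alpha\in]0,1[}\gr^V_\alpha G$ and center $-(n+1)$ on $\gr^V_0G$.
\item For all $p\in\ZZ$ and $\alpha\in[0,1[$, the step $F_p=F^{-p}$ of the Hodge filtration of $\gr^V_\alpha G$ is $(G_p\cap V_\alpha G)/(G_p\cap V_{<\alpha}G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By lemma \ref{lemtame}, proposition \ref{propweight} applies with $w=1-n$. The center is $-n$ for $\psi_{\neq1}G$ and $1-n$ for $\psi_1G$, hence $-1-n$ for $\psi_1G(1)$. This is (1).

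By propositions \ref{propphase} and \ref{proplattice}, $G_p\gr^V_\alpha G$ corresponds to $F_p\psi_\alpha G$ for $\alpha\in{}]0,1]$. Then $G_p\gr^V_0G=\tau\,G_{p-1}\gr^V_1G$ corresponds to $F_{p-1}\psi_1G=F_p(\psi_1G(1))$. This is (2).
\end{proof}

\begin{corollary}\label{corbirkhoff}
The Brieskorn lattice is a free $\CC[\theta]$-module of rank $\mu$. It has a very good basis, that is, a basis in which the matrix of $\theta^2\partial_\theta$ is $A_0+\theta A_1$, with $A_0,A_1$ constant and $A_1$ semisimple with the spectrum as its eigenvalues. In particular the Birkhoff problem for $G_0$ can be solved.
\end{corollary}

\begin{proof}
Deligne's splitting $\bigoplus J^{a,b}$ of the mixed Hodge structure $\psi G$ is functorial and satisfies $F^a=\bigoplus_{a'\geq a,\,b}J^{a',b}$ \cite[1.2.11]{Del}. It is therefore compatible with the $\psi_\alpha G$, and $NJ^{a,b}\subset J^{a-1,b-1}$. Apply proposition \ref{propgood} with $I_{\alpha,p}=\psi_\alpha G\cap\bigoplus_bJ^{-p,b}$. The rank is given by lemma \ref{lemjac}.
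\end{proof}

\begin{corollary}\label{corspectrum}
For $\alpha\in{}]0,1]$ and $p\in\ZZ$ we have $\nu_{\alpha+p}=\dim\gr_F^{n-p}H_{\infty,\alpha}$. The spectrum satisfies $\nu_\beta=\nu_{n+1-\beta}$ and lies in $[0,n+1]$. It lies in $]0,n+1[$ if $H^{n+1}(U,\QQ)=0$, for instance if $U=\mathbb{A}^{n+1}$.
\end{corollary}

\begin{proof}
The formula follows from the bijection $\tau^p:\gr^G_0\gr^V_{\alpha+p}G\to\gr^G_p\gr^V_\alpha G$. By theorem \ref{thmmain}(1) and Hodge symmetry, $\gr_F^aH_{\infty,\alpha}$ and $\gr_F^{n-a}H_{\infty,1-\alpha}$ have the same dimension for $\alpha<1$, and so do $\gr_F^aH_{\infty,1}$ and $\gr_F^{n+1-a}H_{\infty,1}$. This is the symmetry. Since $\gr^a_FH_\infty=0$ for $a<0$, we have $\nu_\beta=0$ for $\beta>n+1$, hence for $\beta<0$. If $H^{n+1}(U,\QQ)=0$, then $H_\infty$ is a quotient of the limit of $H^n(f^{-1}(t))$, so $F^{n+1}H_\infty=0$ and $\nu_{n+1}=\nu_0=0$.
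\end{proof}

\begin{remark}
Tameness was used only to know that the critical points are isolated and that $\dim\phi G=\mu$; in the proof of lemma \ref{lemtame}, any compactification will do once this equality is known. By \eqref{eqmult}, the equality means that $\dim H^{n+1}(U,f^{-1}(t))=\mu$ for general $t$. The results above hold under these two assumptions, and so also cover the M-tame functions of \cite{NS}.
\end{remark}

\subsection*{Comparison with the construction of \cite{Sab97}}
In \cite{Sab}, the mixed Hodge structure on $\psi_\tau G$ is taken in the form given in \cite[\S\S4, 5]{Sab97}, where it is built directly on this space and is isomorphic, compatibly with the monodromy, to the right-hand side of \eqref{eqiso}. Assertion (1) does not depend on the choice of such an isomorphism. For completeness we check that the Hodge filtration $F''$ built there is the very same filtration as ours. Nothing above depends on this.

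The construction uses an extension $\cA$ of the complex $(\Omega_U^\bullet[\tau],d_f)$ to a compactification of $U$, with two filtrations $V$ and $F'$ having the following properties, where $\alpha\in[0,1[$.
\begin{itemize}
\item The space $\bH^{n+1}(V_\alpha\cA)$ maps to $V_\alpha G$, inducing $\bH^{n+1}(\gr^V_\alpha\cA)=\gr^V_\alpha G$, and $F''_p\gr^V_\alpha G$ is by definition the image of $\bH^{n+1}(F'_p\gr^V_\alpha\cA)$.
\item The sections of $F'_p\cA^{n+1}$ have degree $\leq p$ in $\tau$.
\item For fixed $p$, we have $F'_pV_\beta\cA=0$ if $\beta\ll0$ and, by strictness, $\bH^{n+2}(F'_p\gr^V_\beta\cA)=0$ if $\beta<1$.
\end{itemize}
By the last property, $\bH^{n+2}(F'_pV_{<\alpha}\cA)=0$. Any class in $F''_p\gr^V_\alpha G$ therefore comes from $\bH^{n+1}(F'_pV_\alpha\cA)$, which maps into $G_p\cap V_\alpha G$. So $F''_p\psi_\tau G\subset G_p\psi_\tau G$; this is the inclusion observed in \cite[\S13]{Sab}. By theorem \ref{thmmain}, both sides have the dimension of the step $F_p$ of the right-hand side of \eqref{eqiso}, so they are equal.

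\end{document}
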